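\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{On the Exact Minimax Rate of Non-Stationary Bandit Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a non-stationary bandit problem, the player has to track a best arm that changes at unknown times. With $K$ arms, $T$ rounds and $\Upsilon$ changes, the worst-case regret is at least of order $\min\{T,\sqrt{K(\Upsilon+1)T}\}$. Previous upper-bounds exceed this rate by logarithmic factors, even when $\Upsilon$ is known.

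We construct a policy that attains the lower-bound up to a universal constant, for all $\Upsilon$ and $T$ simultaneously and without knowing either. The bound holds for every reward sequence that does not depend on the player's actions, against every sequence of arms with $\Upsilon$ switches. The policy explores by randomly launched probes, which are kept as long as they are ahead of a reference learner. We also show that the assumption on the rewards cannot be dropped: an adaptive adversary can force a regret of order $\sqrt{K\Upsilon T\log(T/(K\Upsilon))}$, even when $\Upsilon$ is known.
\end{abstract}

\noindent\textbf{Keywords:} multi-armed bandit, non-stationary environment, switching regret, minimax rate

\section{Introduction}
In a multi-armed bandit (MAB) problem, a player repeatedly picks one of $K$ arms and sees the reward of that arm only. Some rounds must therefore be spent on arms that look inferior. When the rewards change over time, as with radio channels or web contents, this exploration can never end, because a discarded arm may become the best one.

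The cost of tracking such changes has long been known up to logarithmic factors. This paper determines it up to a universal constant, and shows that it can be achieved with no prior knowledge of the number of changes.

\subsection{The stationary MAB problem}
At time $t$, the player selects $I_t\in\{1,\dots,K\}$, where $K\geq2$, and observes the reward $X_t(I_t)\in[0,1]$. In the stationary problem the rewards of each arm are i.i.d., and the player is compared with the best fixed arm. For every policy, some Bernoulli problem forces a regret of at least $\min\{T,\sqrt{KT}\}/20$ after $T$ rounds \citep[Theorem 5.1]{acfs}. The INF policy of \citet{ab} achieves $O(\sqrt{KT})$, even for arbitrary reward sequences; see also \citet{zs}.

We use a version of INF that runs for $L$ rounds and learns from half of them. Starting from the uniform distribution $p_1$, it draws an arm $b_t\sim p_t$ and an independent fair coin $\epsilon_t\in\{0,1\}$, and sets
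\begin{equation}\label{eq:inf}
\frac1{\sqrt{p_{t+1}(j)}}=\frac1{\sqrt{p_t(j)}}+\frac{\hat c_t(j)}{\sqrt L}-\nu_t,
\qquad
\hat c_t(j)=\frac{2(1-X_t(j))}{p_t(j)}\1{b_t=j,\ \epsilon_t=0},
\end{equation}
where $\nu_t\geq0$ is the number that makes $p_{t+1}$ a probability distribution.

\subsection{The non-stationary MAB problem}
The player is now compared with a sequence of arms $u=(u_t)$. A \emph{switch} of $u$ is a time $t\geq 2$ such that $u_t\neq u_{t-1}$. The regret is
$$R_T(u)=\sum_{t=1}^T\bigl(X_t(u_t)-X_t(I_t)\bigr).$$
The environment is \emph{oblivious} if the array $(X_t(i))$ is deterministic, or is random and independent of the player's randomization. It is \emph{adaptive} if the law of $X_t$ may depend on the past plays and observations. The abruptly changing environments of \citet{gm} are oblivious: the rewards are independent, their laws change at $\Upsilon$ breakpoints, and $u_t$ is the best arm at time $t$.

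\citet{gm} analyzed discounted and sliding-window UCB in that setting. When tuned with $T$ and $\Upsilon\geq1$, the latter plays each suboptimal arm $O(\sqrt{\Upsilon T\log T})$ times, with a constant that depends on the gaps. They also proved a lower-bound of order $\sqrt T$. For known $\Upsilon$, EXP3.S \citep{acfs} has regret $O(\sqrt{K\Upsilon T\log(KT)})$, and \citet{ab} obtained $O(\sqrt{K\Upsilon T\log(KT/\Upsilon)})$ against adaptive adversaries.

For unknown $\Upsilon$ and stochastic rewards, \citet{ago} obtained $O(\sqrt{K(\Upsilon+1)T\log T})$; see also \citet{cllw} and \citet{wl}. With further logarithmic factors, \citet{agl} and \citet{sk} count only the changes of the best arm, or only the significant ones. Adaptation to $\Upsilon$ is impossible against adaptive adversaries \citep{mz}. For general oblivious environments, after a first step by \citet{qw}, it was recently achieved by \citet{zhang} with regret $O(\sqrt{K(\Upsilon+1)T}\log^4T)$. Under full information the logarithm of $T$ can be avoided \citep{phmh}. To our knowledge, it had not been removed under bandit feedback, even for two arms, stochastic rewards and known $\Upsilon$.

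Our policy keeps INF as a reference, searches for arms that beat it, and restarts when this search has earned enough to pay for a restart. This outline comes from earlier work. Randomly scheduled tests and restarts are used by \citet{ago} and \citet{wl}. \citet{qw} pay for exploration with negative regret; in their warm-up example, an arm found to be good is played until its loss reverts. \citet{zhang} separates a main learner from its challengers by a coin toss, and uses their accumulated gain to trigger and pay for restarts.

What is new here is the search. A \emph{probe} is launched at random on an arm and is kept as long as its cumulated advantage is positive, so it loses at most $1$. On the other hand, a walk with steps at most $1$ that rises by $2w$ has $w$ starting points from which it gains $w$ without ever falling back. This is the classical counting of ladder epochs \citep[Chapter XII]{feller}. In an oblivious environment these points are fixed in advance, and a random launch may hit one. No confidence interval or union bound is needed.

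The search takes place in an auxiliary game. In round $t$, one chooses an option $J_t\in\{0,1,\dots,K\}$ and observes its payoff $y_t(J_t)$, where $y_t(i)\in[-1,1]$ and $y_t(0)=0$. The basic strategy for this game is the \emph{scout} of Algorithm~\ref{alg:scout}. It reinvests the gains of its probes in accounts, collects the overflow of these accounts in a pot, and launches more probes when the pot has recently been filled.

\begin{algorithm}[ht]
\caption{Scout with integer parameters $w\geq64$ and $D\geq M\geq2$}\label{alg:scout}
Set $n=Kw^2$ and $h=Kw$. Start with the $K$ probes off, accounts $v(1)=\dots=v(K)=0$, pot $g=0$, and $W=1$. In each round $t$:
\begin{enumerate}\itemsep0pt
\item Draw $Z_t$, equal to $0$ with probability $1/2$ and to each arm with probability $1/(2K)$. Draw $U_t$ uniformly in $[0,1]$.
\item Case $Z_t=i\geq1$. If probe $i$ is off and $U_t\leq W/(Dw)$, \emph{launch} it with balance $0$. If it is still off, choose $0$. Otherwise choose $i$ and add $y_t(i)$ to the balance; then, if the balance is $\leq0$, turn the probe off; if it is $\geq w$, \emph{transfer} it to $v(i)$ and turn the probe off.
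\item Case $Z_t=0$. Choose each $i$ such that $v(i)\geq2$ with probability $v(i)^2/n$, and $0$ with the remaining probability. If $i\geq1$ is chosen, add $y_t(i)$ to $v(i)$.
\item \emph{Levy.} Let $\lambda_t$ be the smallest $\lambda\geq0$ such that the numbers $v'(i)=v(i)/(1+\lambda v(i)/n)$ satisfy $\sum_iv'(i)^2\leq n$. Add $\sum_i(v(i)-v'(i))$ to $g$, and replace $v$ by $v'$.
\item Replace $W$ by $W-(W-1)/(Dn)$. If $g\geq h$, raise an \emph{alarm}: set $g=0$ and add $1$ to $W$. At the $M$-th alarm, the scout \emph{succeeds} and stops.
\end{enumerate}
\end{algorithm}

A scout is suited to one time scale $n$. To cover all scales over $L=K\omega^2$ rounds, where $\omega$ is a power of $2$, we form the following \emph{team}.
\begin{itemize}
\item The \emph{levels} are the integers $m\geq1$ such that $\omega/64^m\geq64$. At level $m$, the $L$ rounds are cut into $16^m$ \emph{windows} of equal length. Each of them is \emph{marked}, independently, with probability $2^{-m}$.
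\item Each marked window of level $m$ has a scout with $w=\omega/64^m$, called its \emph{tracker}. If $\omega/256^m\geq64$, each window of level $m$, marked or not, has a scout with $w=\omega/256^m$, called its \emph{guard}. All these scouts have $M=32\omega/w$ and $D=2^mM$, use independent randomizations, and run during their window only.
\item In each round, a \emph{channel} $\xi_t\in\{0,1\}\times\{1,2,\dots\}$ is drawn independently, with $\P(\xi_t=(c,k))=2^{-k-1}$. A guard of level $m$ holds channel $(0,m)$. A tracker holds channel $(1,k)$, where $k-1$ is the number of marked windows of smaller level that contain its window. Thus no two scouts hold the same channel at the same time.
\item The team follows the scout that holds $\xi_t$, and chooses $0$ if there is none. That scout is given the observed payoff, and the others are given $0$. The team \emph{succeeds} as soon as one of its scouts does.
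\end{itemize}
The resulting policy, \emph{Scout-INF}, is defined in Algorithm~\ref{alg:main}. Its only input is $K$.

\begin{algorithm}[ht]
\caption{Scout-INF}\label{alg:main}
Start with $\omega=1$, and repeat the following \emph{phase}.
\begin{enumerate}\itemsep0pt
\item Start a fresh copy of INF \eqref{eq:inf} and a fresh team, both for $L=K\omega^2$ rounds.
\item In each round, draw $b_t$, $\epsilon_t$ and the team's option $J_t$. Play $I_t=J_t$ if $\epsilon_t=1$ and $J_t\neq0$, and $I_t=b_t$ otherwise. Update INF, and give the team the payoff $y_t(J_t)$, where
\begin{equation}\label{eq:y}
y_t(0)=0,\qquad y_t(i)=\epsilon_tX_t(i)-(1-\epsilon_t)X_t(b_t)\quad(i\geq1).
\end{equation}
Both updates use only the observed reward.
\item If the team succeeds, end the phase and set $\omega=1$. If $L$ rounds pass without success, end the phase and double $\omega$.
\end{enumerate}
\end{algorithm}

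Section~\ref{sec:main} bounds the regret of Scout-INF, using two properties of the team that are proved in Section~\ref{sec:team}. Section~\ref{sec:lower} gives the lower-bound for adaptive environments. The inequalities for a single scout are in Appendix~\ref{app:scout}, and two standard lemmas are in Appendix~\ref{app:tech}. Throughout, $C$ and $c$ denote positive universal constants, which may change from line to line.

\section{Analysis of Scout-INF}\label{sec:main}

\begin{theorem}\label{th:main}
In every oblivious environment, for every $T\geq1$ and every sequence $u$ with at most $\Upsilon$ switches up to time $T$, Scout-INF satisfies
$$\E[R_T(u)]\leq C\sqrt{K(\Upsilon+1)T}.$$
\end{theorem}

\begin{remark}
The bound is optimal for all $K$, $T$ and $\Upsilon<T$. Cut the horizon into $\Upsilon+1$ blocks of nearly equal length, and use on each an independent copy of the Bernoulli problem of \citet[Theorem 5.1]{acfs}. This standard construction forces a regret of at least $c\min\{T,\sqrt{K(\Upsilon+1)T}\}$, even on a policy that knows the breakpoints.
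\end{remark}

\begin{proof}
If $T<K$, then $R_T(u)\leq T\leq\sqrt{KT}$, so assume $T\geq K$. By conditioning, assume that the rewards are deterministic. Put $u_t=u_T$ for $t>T$. We identify each phase that begins by time $T$ with the interval $Q$ of the $L$ rounds it would occupy if it were not interrupted. Let $\beta_Q=\sqrt{KL}=K\omega$, and let $s(Q)$ be the number of switches of $u$ in $Q$. The proof has four steps.

\paragraph{Step 1}
Consider one phase, condition on the past, and number its rounds from $1$. Let $\tau$ be the number of its rounds that are played by time $T$. The event $\{\tau\geq t\}$ is determined before round $t$. The coin $\epsilon_t$ is independent of the past and of $(b_t,J_t)$, and
$$X_t(I_t)-X_t(b_t)=\epsilon_t\1{J_t\neq0}\bigl(X_t(J_t)-X_t(b_t)\bigr).$$
Averaging over $\epsilon_t$ here and in \eqref{eq:y} gives
\begin{align}
\E\sum_{t\leq\tau}\bigl(X_t(I_t)-X_t(b_t)\bigr)&=\E\sum_{t\leq\tau}y_t(J_t),\label{eq:gain}\\
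\E\sum_{t\leq\tau}\bigl(X_t(u_t)-X_t(b_t)\bigr)&=2\,\E\sum_{t\leq\tau}y_t(u_t).\label{eq:adv}
\end{align}

\paragraph{Step 2}
INF learns only when $\epsilon_t=0$, and then $b_t$ is played whatever the team does. Hence $(b_t,\epsilon_t)_{t\leq L}$, and with it the whole array $y$, can be generated independently of the team's randomization. We may therefore apply Proposition~\ref{prop:team} conditionally on $y$.

Let $\mathcal S_Q$ be the event that the team succeeds by time $T$. By part (i) of that proposition, \eqref{eq:gain} is at least $16\beta_Q\P(\mathcal S_Q)-\beta_Q$. If $s(Q)\geq1$, part (ii) bounds \eqref{eq:adv} by $C\beta_Q\sqrt{s(Q)}$. If $s(Q)=0$, Lemma~\ref{lem:inf} bounds it by $4\beta_Q$. The regret of the phase is \eqref{eq:adv} minus \eqref{eq:gain}. Summing over the phases,
\begin{equation}\label{eq:sum}
\E[R_T(u)]\leq\E\sum_Q\beta_Q\bigl(5-16\cdot\mathbf 1_{\mathcal S_Q}\bigr)+C\sqrt K\;\E\sum_Q\sqrt{s(Q)|Q|}.
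\end{equation}
We bound both sums pathwise.

\paragraph{Step 3}
Group the phases into episodes, each success ending an episode. Within an episode $\beta_Q$ doubles from one phase to the next, so $\sum\beta_Q\leq2\beta$, where $\beta$ is the value for its last phase. An episode that ends with a success thus contributes at most $10\beta-16\beta<0$ to the first sum.

At most one episode is unfinished. Its last phase either has $\omega=1$ or follows a complete phase of $K\omega^2/4\leq T$ rounds. In both cases $\beta\leq2\sqrt{KT}$. The first sum is therefore at most $20\sqrt{KT}$.

\paragraph{Step 4}
When $\omega=1$ the team has no scout and never succeeds. The corresponding intervals $Q$ are disjoint and have total length at most $T+K\leq2T$. By the Cauchy--Schwarz inequality, they contribute at most $\sqrt{2\Upsilon T}$ to the second sum.

Any other phase $Q$ immediately follows a complete phase $Q^-$ of length $|Q|/4$. The intervals $Q^-$ are disjoint subsets of $\{1,\dots,T\}$. Let $f(t)=\max_{d\geq1}s([t,t+d-1])/d$. For $t\in Q^-$ we have $f(t)\geq4s(Q)/(5|Q|)$, so that
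$$\sqrt{s(Q)|Q|}\leq\sqrt{20}\sum_{t\in Q^-}\sqrt{f(t)}.$$
By Lemma~\ref{lem:max}, these phases contribute at most $2\sqrt{20\Upsilon T}$. Inserting these bounds in \eqref{eq:sum} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:stoch}
Let the rewards be independent, with means $\mu_t(i)$, and let $i_t^*$ be a best arm at time $t$. Let $\Upsilon$ be the number of switches of $(i^*_t)_{t\leq T}$, and let $V=\sum_{t<T}\max_i|\mu_{t+1}(i)-\mu_t(i)|$. Then Scout-INF satisfies
$$\E\sum_{t=1}^T\bigl(\mu_t(i_t^*)-\mu_t(I_t)\bigr)\leq C\min\Bigl\{\sqrt{K(\Upsilon+1)T},\ \sqrt{KT}+(KV)^{1/3}T^{2/3}\Bigr\}.$$
\end{corollary}
\begin{proof}
For the first bound, take $u_t=i_t^*$. For the second, cut the horizon into blocks of length $d\leq T$, and let $u$ play on each block the arm that is best at its beginning. This sequence has at most $T/d$ switches and loses at most $2dV$ against $(i^*_t)$. The regret is thus at most $CT\sqrt{K/d}+2dV$. Take $d=\min\{T,\lceil(KT^2/V^2)^{1/3}\rceil\}$, or $d=T$ if $V=0$.
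\end{proof}

\begin{remark}
In the notation of \citet{gm}, $\tilde N_T(i)$ counts the plays of arm $i$ while it is suboptimal, and $\Delta\mu_T(i)$ is its smallest gap at those times. Corollary~\ref{cor:stoch} gives
$$\sum_i\Delta\mu_T(i)\,\E[\tilde N_T(i)]\leq C\sqrt{K(\Upsilon+1)T}.$$
For fixed $K$, $\Upsilon$ and gaps, this closes the factor $\sqrt{\log T}$ between their upper- and lower-bounds. The bound in terms of $V$ has the order of the lower-bound of \citet{bgz}, and is attained without knowing $V$.
\end{remark}

\section{Analysis of the team}\label{sec:team}
In this section, the payoffs $y_t(i)\in[-1,1]$, $t\leq L=K\omega^2$, are deterministic, and $\beta=K\omega$. Let $\sigma$ be the round at which the team succeeds, or $L$ if it does not.

\begin{proposition}\label{prop:team}
(i) For every $d\leq L$,
$$\E\sum_{t\leq\sigma\wedge d}y_t(J_t)\geq16\beta\,\P(\text{the team succeeds by round }d)-\beta.$$
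(ii) For every $s\geq1$ and every sequence of arms $u$ with at most $s$ switches,
$$\E\Bigl[\max_{0\leq t\leq\sigma}\sum_{t'\leq t}y_{t'}(u_{t'})\Bigr]\leq C\beta\sqrt s.$$
\end{proposition}

\begin{proof}
A scout that holds channel $\kappa$ plays the auxiliary game with the masked payoffs $y_t(i)\1{\xi_t=\kappa}$. Given the marks and the channel draws, these payoffs are deterministic, so Theorem~\ref{th:scout} applies. For the analysis, each scout is run until its own success or the end of its window, regardless of the others. At level $m$, the windows have length $\ell=L/16^m$, and every scout has
$$hM=32\beta,\qquad hD=32\cdot2^m\beta,\qquad Dw=32\cdot2^m\omega.$$

\paragraph{Step 1}
The payoff of the team is the sum of the masked payoffs of its scouts. Apply Theorem~\ref{th:scout}(i) to each scout, stopped at round $\sigma\wedge d$. A scout that succeeds has raised $M$ alarms, and $hM/2=16\beta$. There are at most two scouts per window, so the terms $\ell/(2Dw)$ add up to at most
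$$\sum_{m\geq1}\frac{2L}{64\cdot2^m\omega}=\frac\beta{32}.$$
This proves (i).

\paragraph{Step 2}
For (ii), let $m\geq1$ be the smallest integer with $s\leq4096^m$. Then $64^m\leq64\sqrt s$, and it suffices to prove the bound $C\,64^m\beta$. If $m$ is not a level, this follows from $L=\beta\omega<64^{m+1}\beta$. So assume that $m$ is a level, and condition on the marks of the smaller levels.

Number the windows of level $m$ in chronological order. In window $j$, let $s_j$ be the number of switches of $u$. Let $A^j_t$ be the sum of $y_{t'}(u_{t'})$ over the first $t$ rounds of the window, and let $\bar A^j_t=\max_{0\leq t'\leq t}A^j_{t'}$.

Consider a scout of this window whose channel has probability $\alpha$. Let $\sigma'\leq\ell$ be the number of rounds it runs, and let $\tilde A_t$ be the masked version of $A_t^j$. The martingale $\tilde A_t-\alpha A_t^j$ has increments of variance at most $1$. By Doob's inequality, the expected maximum of its absolute value is at most $2\sqrt\ell\leq2\beta$. Theorem~\ref{th:scout}(ii) therefore gives
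\begin{equation}\label{eq:mask}
\E[\bar A^j_{\sigma'}]\leq\frac C\alpha\Bigl(hs_j+\frac{h\ell}n+hD\log(M+1)+\beta\Bigr).
\end{equation}
For both kinds of scouts, $M\leq32\cdot256^m$, so $hD\log(M+1)\leq C4^m\beta$.

\paragraph{Step 3}
A tracker has $h=\beta/64^m$ and $\ell/n=256^m$. Let $\alpha_j$ be the probability of the channel held by the tracker of window $j$ if that window is marked. It is determined by the marks on which we have conditioned. For this tracker, \eqref{eq:mask} is at most
$$\theta_j=\frac{C_1\beta}{\alpha_j}\Bigl(\frac{s_j}{64^m}+4^m\Bigr),$$
where $C_1$ is a universal constant.

A guard has $h=\beta/256^m$, $\ell/n=4096^m$ and $\alpha=2^{-m-1}$. If $\sigma_j$ denotes the number of rounds run by the guard of window $j$, then \eqref{eq:mask} and $s_j\leq4096^m$ give
\begin{equation}\label{eq:guard}
\E[\bar A^j_{\sigma_j}]\leq C\,32^m\beta.
\end{equation}
If level $m$ has no guards, put $\sigma_j=\ell$. Then \eqref{eq:guard} still holds, since in that case $\ell=\beta\omega/16^m<64\cdot16^m\beta$.

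\paragraph{Step 4}
Call window $j$ \emph{heavy} if $\bar A^j_\ell>2\theta_j$; under our conditioning this is a deterministic property. Let $F_j$ be the event that window $j$ is marked and that its tracker succeeds. A tracker that does not succeed runs for $\ell$ rounds. Hence, by Markov's inequality, the tracker of a heavy window succeeds with probability at least $1/2$, and $\P(F_j)\geq2^{-m-1}$.

Let $G_j$ be the event that $F_{j'}$ fails for all heavy $j'<j$. The team reaches window $j$ only on $G_j$, and it then spends at most $\sigma_j$ rounds there. Consequently,
$$\max_{0\leq t\leq\sigma}\sum_{t'\leq t}y_{t'}(u_{t'})\leq\sum_{j\text{ not heavy}}2\theta_j+\sum_{j\text{ heavy}}\mathbf 1_{G_j}\bar A^j_{\sigma_j}.$$
The pair $(F_j,\sigma_j)$ depends only on the mark of window $j$, on the channel draws in that window, and on the randomization of its two scouts. These pairs are thus independent. It follows that $G_j$ is independent of $\sigma_j$, and that
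$$\sum_{j\text{ heavy}}\P(G_j)\leq\sum_{k\geq0}(1-2^{-m-1})^k=2^{m+1}.$$
By \eqref{eq:guard}, the sum over heavy windows has expectation at most $C\,64^m\beta$.

\paragraph{Step 5}
It remains to average $\sum_j\theta_j$ over the marks of the smaller levels. Each marked window containing window $j$ halves $\alpha_j$, so
$$\E[1/\alpha_j]=4\prod_{1\leq m'<m}(1+2^{-m'})\leq4e.$$
Since there are $16^m$ windows and $\sum_js_j\leq4096^m$, we get $\E\sum_j\theta_j\leq8eC_164^m\beta$. This proves (ii).
\end{proof}

\section{A lower-bound on the regret in adaptive environments}\label{sec:lower}
\citet{mz} showed that an adaptive adversary prevents adaptation to $\Upsilon$. We show that it also forces a logarithmic factor when $\Upsilon$ is known. The adversary computes the player's posterior probability that an arm has become good, and makes the gap of that arm smaller as this probability grows.

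\begin{theorem}\label{th:lower}
Let $\Upsilon\geq1$ and $T\geq800K\Upsilon$. For every policy, there are a sequence $u$ with at most $\Upsilon$ switches and an adaptive environment such that
$$\E[R_T(u)]\geq c\sqrt{K\Upsilon T\log\frac T{K\Upsilon}}.$$
\end{theorem}

\begin{proof}
Use $\lceil\Upsilon/2\rceil$ blocks of length $L=\lfloor T/\lceil\Upsilon/2\rceil\rfloor\geq800K$. In the remaining rounds, all arms pay $1/2$ and $u$ does not switch. On each block we draw $u$ at random, independently of everything else and with at most one switch inside the block. There are then at most $2\lceil\Upsilon/2\rceil-1\leq\Upsilon$ switches in all. We show that the expected regret $\mathcal R$ of a block is at least $c\sqrt{KL\log(L/K)}$. Summing over the blocks and fixing a worst value of $u$ then gives the theorem.

\paragraph{Step 1}
Let $k=K-1$, and let $a>0$ be the solution of
$$12kLa^2=\kappa,\qquad\text{where }\kappa=\log\Bigl(1+\frac1{ka}\Bigr).$$
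Since $\kappa\leq1/(ka)$, we have $(ka)^3\leq k/(12L)$, and so $\kappa\geq\frac13\log(12L/k)\geq1$.

Number the rounds of the block from $1$ and put $u_0=K$. In each round, if $u$ is still at $K$, it jumps with probability $1/L$ to a uniform arm of $\{1,\dots,k\}$, where it stays. Let $\F_t$ be the player's information after round $t$. For $i\leq k$, let
$$q_t(i)=\P(u_t=i\mid\F_{t-1}),\qquad\tilde q_t(i)=\P(u_t=i\mid\F_t),\qquad\delta_t(i)=\frac a{4(q_t(i)+a)},$$
and put $\tilde q_0=0$ and $\delta_t(K)=0$. By Bayes' rule, these are functions of the past plays and rewards. Let $\tau$ be the first $t$ with $\sum_{i\leq k}q_t(i)\geq1/4$, or $L$ if there is none.

Arm $K$ always pays $1/2$, and so do all arms from round $\tau$ on. For $t<\tau$ and $i\leq k$, the reward $X_t(i)$ is Bernoulli, with mean $1/2+\delta_t(i)$ if $u_t=i$ and $1/2-\delta_t(i)$ otherwise. Put $\Gamma_t=\sum_{i\leq k}q_t(i)\delta_t(i)$. Given $\F_{t-1}$, the expected reward of $u_t$ is $1/2+\Gamma_t$, and that of arm $j\leq k$ is $1/2-(1-2q_t(j))\delta_t(j)$. Hence
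\begin{equation}\label{eq:R}
\mathcal R\geq\E\sum_{t<\tau}\bigl(\Gamma_t+\delta_t(I_t)/2\bigr).
\end{equation}

\paragraph{Step 2}
Let $\phi$ be the convex function with $\phi(0)=0$ and $\phi'(x)=\log(1+\min\{x,1/k\}/a)$, and write $\Phi(q)=\sum_{i\leq k}\phi(q(i))$. We have $\phi'\leq\kappa$, and $\phi''(x)\leq1/x$ almost everywhere. Considering $x\leq a$ and $x>a$ separately shows that $\phi'(x)\leq2\kappa x/(x+a)$. Since $0\leq q_t(i)-\tilde q_{t-1}(i)\leq1/(kL)$, convexity gives
\begin{equation}\label{eq:drift}
\Phi(q_t)-\Phi(\tilde q_{t-1})\leq\frac1{kL}\sum_{i\leq k}\phi'(q_t(i))\leq\min\Bigl\{\frac\kappa L,\frac{8\kappa\Gamma_t}{kLa}\Bigr\}=\min\Bigl\{\frac\kappa L,\ 96a\Gamma_t\Bigr\}.
\end{equation}

Now let $t<\tau$. If $I_t=K$, then $\tilde q_t=q_t$. If $I_t=j\leq k$, write $\delta=\delta_t(j)$. All likelihoods lie in $[1/4,3/4]$, so Bayes' rule gives $\tilde q_t(i)\geq q_t(i)/3$ for all $i\leq k$, and
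$$|\tilde q_t(j)-q_t(j)|\leq8\delta q_t(j),\qquad|\tilde q_t(i)-q_t(i)|\leq8\delta q_t(j)q_t(i)\quad(i\neq j).$$
These increments are centered. By Taylor's formula and $\delta q_t(j)\leq a/4$,
\begin{equation}\label{eq:obs}
\E[\Phi(\tilde q_t)-\Phi(q_t)\mid\F_{t-1},I_t=j]\leq96\delta^2\bigl(q_t(j)+q_t(j)^2\bigr)\leq48a\delta.
\end{equation}
We sum \eqref{eq:drift} over $t\leq\tau$, using the bound $\kappa/L$ for $t=\tau$, and \eqref{eq:obs} over $t<\tau$. With \eqref{eq:R}, this yields
$$\E[\Phi(q_\tau)]\leq\kappa/L+96a\mathcal R.$$

\paragraph{Step 3}
Let $\pi=\E\sum_{i\leq k}q_\tau(i)$. Since $\{\tau=t\}\in\F_{t-1}$, we have $\pi=\P(u_\tau\neq K)$. By Markov's inequality, $\P(\tau<L)\leq4\pi$. Therefore $1/2\leq\P(u_L\neq K)\leq5\pi$. Jensen's inequality and $\phi(x)\geq\frac x2\phi'(\frac x2)$ give
$$\E[\Phi(q_\tau)]\geq k\,\phi\Bigl(\frac1{10k}\Bigr)\geq\frac1{20}\log\Bigl(1+\frac1{20ka}\Bigr)\geq\frac\kappa{400},$$
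where the last step uses the concavity of the logarithm. As $L\geq800$, we obtain $96a\mathcal R\geq\kappa/800$. Finally, $\kappa/a=\sqrt{12kL\kappa}\geq c\sqrt{KL\log(L/K)}$.
\end{proof}

\begin{remark}
When moreover $T\geq K^2\Upsilon$, Theorem~\ref{th:lower} matches the upper-bound of \citet{ab} up to a constant. The logarithm in the bound for EXP3.S can thus not be removed by any analysis that also covers adaptive adversaries.
\end{remark}

\section{Conclusion and perspectives}
The minimax regret with $\Upsilon$ switches is of order $\min\{T,\sqrt{K(\Upsilon+1)T}\}$, both in abruptly changing stochastic environments and in arbitrary oblivious ones. A single policy attains it for all $\Upsilon$ and $T$. Adaptive environments are harder by an unbounded factor, even when $\Upsilon$ is known.

Scout-INF was designed to identify the rate. Its constant is very large and we make no claim about its practical performance. Our bounds hold in expectation only. We also leave open whether $\sqrt{K(\Upsilon+1)T}$ can be replaced by $\sum_j\sqrt{KT_j}$, where the $T_j$ are the lengths of the segments of $u$. Bounds of that form are known under full information \citep{phmh}, and up to logarithmic factors for stochastic rewards \citep{sk}.

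\appendix

\section{Two inequalities for a single scout}\label{app:scout}
Consider Algorithm~\ref{alg:scout} on deterministic payoffs $y_t(i)\in[-1,1]$, $t\leq\ell$. Let $J_t$ be its choice and $N_t$ the number of alarms up to round $t$. Let $\sigma$ be the round of the $M$-th alarm, or $\ell$ if there is none. Stopping times refer to any filtration to which the scout is adapted and in which its draws in round $t$ are independent of the past.

\begin{theorem}\label{th:scout}
(i) For every stopping time $\tau\leq\sigma$,
$$\E\sum_{t\leq\tau}y_t(J_t)\geq\frac h2\E[N_\tau]-\frac\ell{2Dw}.$$
(ii) For every sequence of arms $u$ with at most $s$ switches,
$$\E\Bigl[\max_{0\leq t\leq\sigma}\sum_{t'\leq t}y_{t'}(u_{t'})\Bigr]\leq65^2h\Bigl(s+\frac\ell n+D\log(M+1)\Bigr).$$
\end{theorem}

We first record two facts. Let $W_t$ be the value of $W$ at the beginning of round $t$, and let $e_t=N_t-N_{t-1}$. With $\delta=1/(Dn)$,
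\begin{equation}\label{eq:W}
W_{t+1}=W_t-\delta(W_t-1)+e_t,\qquad1\leq W_t\leq1+N_{t-1}.
\end{equation}
In particular, $W_t\leq D$ for $t\leq\sigma$. Next, the levy satisfies $v(i)-v'(i)=\lambda_tv(i)v'(i)/n$, and $\sum_iv'(i)^2=n$ if $\lambda_t>0$. Hence
\begin{equation}\label{eq:levy}
\sum_i\bigl(v(i)-v'(i)\bigr)\geq\lambda_t,\qquad\frac n{v'(i)}=\frac n{v(i)}+\lambda_t\quad\text{if }v(i)>0.
\end{equation}

A \emph{climb} is an interval $[t_0,t_2]$ of at most $n$ rounds, together with an arm $i$, such that the sums $A_t=\sum_{t'=t_0}^ty_{t'}(i)$ are nonnegative on $[t_0,t_2]$ and $A_{t_2}\geq64h$.

\begin{lemma}\label{lem:climb}
Given any history before round $t_0$ on which the scout is still running, an alarm occurs during the climb with probability at least $W_{t_0}/(16D)$.
\end{lemma}

\begin{proof}
The scout stops only at an alarm, so we may ignore its stopping rule. Put $p=W_{t_0}/D\leq1$, and let $t_1$ be the first $t$ with $A_t\geq6h$. Then $A_t\leq7h$ for $t\leq t_1$.

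\paragraph{Step 1}
We show that a transfer to $v(i)$ occurs in $[t_0,t_1]$ with probability at least $p/8$. Let $z_1,\dots,z_r$ be the payoffs $y_t(i)$ of the rounds $t\in[t_0,t_1]$ with $Z_t=i$. Let $S_k=z_1+\dots+z_k$ and $S_0=0$. The sum $S_r$ has mean at least $6h/(2K)=3w$ and variance at most $n/(2K)=w^2/2$. By Chebyshev's inequality, $\P(S_r\geq2w)\geq1/2$.

Condition on values of the $Z_t$ for which $S_r\geq2w$. For $x=0,\dots,w-1$, let $k_x-1$ be the last index $k$ with $S_k\leq x$. Since $S_{k_x}\leq x+1$, the indices $k_0<\dots<k_{w-1}\leq r$ are distinct. All the sums $z_{k_x}+\dots+z_k$ with $k_x\leq k\leq r$ are positive, and the last one exceeds $w$. So if probe $i$ is already on, or is launched, in the round of index $k_x$, it makes a transfer by time $t_1$.

By \eqref{eq:W}, $W_t\geq(1-\delta)^nW_{t_0}\geq W_{t_0}/2$ throughout the climb. It is therefore enough that $U_t\leq p/(2w)$ in one of these $w$ rounds. This has probability at least $1-e^{-p/2}\geq p/4$, which proves the claim.

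\paragraph{Step 2}
Condition on the history up to the end of the round $\rho\in[t_0,t_1]$ of the first such transfer. We show that an alarm occurs during the climb with conditional probability at least $1/2$. We may assume that there was none in $[t_0,\rho]$.

Let $v_t$ and $g_t$ be the values of $v(i)$ and $g$ at the end of round $t$. For $\rho\leq t\leq t_2$, define
$$Y_t=\frac n{v_t}+\frac{A_t}2+(h-g_t)$$
if no alarm has occurred in $[t_0,t]$, and $Y_t=0$ otherwise. The three terms are nonnegative. The transfer brings $v(i)$ to at least $w$, so \eqref{eq:levy} gives $n/v_\rho\leq h+\lambda_\rho$ and $g_\rho\geq\lambda_\rho$. Hence $Y_\rho\leq11h/2$.

Let $\rho'$ be the first $t\geq\rho$ such that an alarm occurs at $t$, or $v_t<2$, or $t=t_2$. Fix $t$ with $\rho\leq t<\rho'$, and write $v=v_t\geq2$ and $y=y_{t+1}(i)$. In round $t+1$, before the levy, the account changes by $y$ with probability $v^2/(2n)$; otherwise it does not decrease. Since
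$$\frac1{v+y}=\frac1v-\frac y{v^2}+\frac{y^2}{v^2(v+y)}\leq\frac1v-\frac y{v^2}+\frac2{v^3},$$
the conditional expectation of the increment of $n/v$ is at most $-y/2+1/v$. The term $A_t/2$ increases by $y/2$. By \eqref{eq:levy}, the levy does not increase $Y$ if it causes no alarm, and it sends $Y$ to $0$ if it causes one. Thus the conditional expectation of $Y_{t+1}$ is at most $Y_t+1/v_t\leq(1+1/n)Y_t$. As $\rho'-\rho\leq n$, optional stopping gives $\E[Y_{\rho'}]\leq11eh/2<16h$.

If there is no alarm by time $\rho'$, then either $n/v_{\rho'}>n/2=hw/2\geq32h$, or $A_{\rho'}/2\geq32h$. By Markov's inequality, this has probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scout}]
(i) Every payoff is added to a balance or to an account. The accounts, the pot and the balances of the probes that are on are nonnegative. Each alarm removes at least $h$ from the pot. A probe that is turned off without a transfer has a balance of at least $-1$. Hence the total payoff up to $\tau$ is at least $hN_\tau$ minus the number of launches.

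In round $t$, a launch has conditional probability at most $W_t/(2Dw)$. Summing \eqref{eq:W} gives $\sum_{t\leq\tau}(W_t-1)\leq DnN_\tau$. The expected number of launches is therefore at most
$$\frac{\ell+Dn\,\E[N_\tau]}{2Dw}=\frac\ell{2Dw}+\frac h2\E[N_\tau].$$

(ii) Cut the $\ell$ rounds at the switches of $u$ and at the multiples of $n$. This gives at most $s+1+\ell/n$ pieces, on each of which $u$ is a constant arm $i$. On each piece, run the CUSUM recursion $H\leftarrow\max\{0,H+y_t(i)\}$ of \citet{page}, starting from $0$. Whenever $H\geq64h$, record the rounds since $H$ was last $0$, and reset $H$ to $0$. The recorded intervals are disjoint climbs, and they are deterministic.

The sum of the payoffs since the last reset is at most $H$, and $H\leq65h$. So, if $\mathcal N$ is the number of climbs that begin by round $\sigma$,
\begin{equation}\label{eq:count}
\max_{0\leq t\leq\sigma}\sum_{t'\leq t}y_{t'}(u_{t'})\leq65h\,(\mathcal N+s+1+\ell/n).
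\end{equation}

By \eqref{eq:W}, $W_{t+1}\geq(1-\delta)(W_t+e_t)$, and so $\log W_{t+1}-\log W_t\geq-2\delta+e_t/(2W_t)$. Since $W_1=1$ and $W_{\sigma+1}\leq M+1$,
$$\sum_{t\leq\sigma}\frac{e_t}{2W_t}\leq\log(M+1)+\frac{2\ell}{Dn}.$$
Consider a climb that begins at $t_0\leq\sigma$; this event is determined before round $t_0$. At the first alarm in the climb, if there is one, we have $t\leq\sigma$ and $W_t\leq W_{t_0}$. By Lemma~\ref{lem:climb}, the climb contributes at least $1/(32D)$ to the left-hand side in conditional expectation. Hence $\E[\mathcal N]\leq32D\log(M+1)+64\ell/n$. Inserting this in \eqref{eq:count} and using $D\log(M+1)\geq1$ proves (ii).
\end{proof}

\section{Technical results}\label{app:tech}
The first lemma is the usual regret bound for INF \citep{ab,zs}, stated at a stopping time.

\begin{lemma}\label{lem:inf}
Let the rewards be deterministic. Let $\tau\leq L$ be a stopping time of a filtration in which, given the past, $b_t\sim p_t$ and $\epsilon_t$ is an independent fair coin. Under the update \eqref{eq:inf}, for every arm $i$,
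$$\E\sum_{t\leq\tau}\bigl(X_t(i)-X_t(b_t)\bigr)\leq4\sqrt{KL}.$$
\end{lemma}
\begin{proof}
Let $\eta=1/\sqrt L$ and $\Psi_t=p_t(i)^{-1/2}+\sum_jp_t(j)^{1/2}$, so that $\Psi_1=2\sqrt K$. Write $x_j=\sqrt{p_t(j)}$, $x'_j=\sqrt{p_{t+1}(j)}$ and $\tilde x_j=x_j/(1+\eta x_j\hat c_t(j))$. Then $1/x'_j=1/\tilde x_j-\nu_t$, so $0\leq x_j'-\tilde x_j=\nu_tx'_j\tilde x_j\leq\nu_t(x'_j)^2$ and $\sum_j(x'_j-\tilde x_j)\leq\nu_t$. Using $1/(1+z)\leq1-z+z^2$ for $z\geq0$, we get
$$\Psi_{t+1}-\Psi_t\leq\eta\hat c_t(i)+\sum_j(\tilde x_j-x_j)\leq\eta\hat c_t(i)-\eta\sum_jp_t(j)\hat c_t(j)+\eta^2\sum_jp_t(j)^{3/2}\hat c_t(j)^2.$$
Given the past, $\hat c_t(j)$ has mean $1-X_t(j)$, and the last sum has mean at most $2\sum_j\sqrt{p_t(j)}\leq2\sqrt K$. Summing up to $\tau$ and using $\Psi\geq0$ gives the bound $2\sqrt K/\eta+2\eta\sqrt KL=4\sqrt{KL}$.
\end{proof}

The second lemma is a discrete form of Kolmogorov's inequality for the Hardy--Littlewood maximal function.

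\begin{lemma}\label{lem:max}
Given a set of at most $\Upsilon$ integers, let $s(I)$ be the number of them in the interval $I$, and let $f(t)=\max_{d\geq1}s([t,t+d-1])/d$. Then $\sum_{t=1}^T\sqrt{f(t)}\leq2\sqrt{\Upsilon T}$.
\end{lemma}
\begin{proof}
Let $x>0$. Take the first $t\in\{1,\dots,T\}$ with $f(t)\geq x$, together with an interval $I$ beginning at $t$ such that $s(I)\geq x|I|$. Repeat to the right of $I$. The intervals obtained are disjoint and cover $\{t:1\leq t\leq T,\ f(t)\geq x\}$, so this set has at most $\Upsilon/x$ elements. The $k$-th largest of $f(1),\dots,f(T)$ is thus at most $\Upsilon/k$, and $\sum_{k\leq T}k^{-1/2}\leq2\sqrt T$.
\end{proof}

\end{document}
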